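\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{Gr\"obner Cones, Surface Cluster Algebras and Geodesic Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bossinger, Mohammadi and N\'ajera Ch\'avez found a maximal Gr\"obner cone of
$\Gr(2,\CC^n)$ whose rays are the diagonals of a polygon and whose flat family is the
cluster algebra with universal coefficients. They asked for an extension to surfaces. We
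construct the cone and the family for every unpunctured marked surface, using one variable
for each simple curve. Our main result determines this cone in genus zero: up to the
gradings by marked points, it consists of the intersection functions of geodesic currents.
We show that this description fails in every positive genus. The weights coming from
laminations generate the cone only for polygons and for the annulus with two marked points.
\end{abstract}
\maketitle

\section{Introduction}

A maximal cone in the Gr\"obner fan of an ideal collects the degenerations that share one
basis of standard monomials. Bossinger, Mohammadi and N\'ajera Ch\'avez \cite{BMN} assemble
these degenerations into a flat family. For the Pl\"ucker ideal of $\Gr(2,\CC^n)$ they find
a cone whose standard monomials are the cluster monomials and whose rays correspond to the
diagonals of an $n$-gon. It meets the tropicalization in the totally positive part, and its
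family is the cluster algebra with universal coefficients \cite[Theorem~1.3]{BMN}.

Ilten, N\'ajera Ch\'avez and Treffinger \cite{INT} constructed the cone for all finite
cluster types, and its rays were studied by Bossinger \cite{Bos} and by Ilten and So
\cite{IS}. The extension to infinite surface type is posed as a problem in
\cite[Section~1]{BMN}. Here we treat surfaces without punctures.

Let $\Sigma$ be such a surface, $\Gamma$ its set of simple arcs and loops, and $A$ its
commutative skein algebra. Write $A=S/I$ with $S=\CC[p_\gamma\colon\gamma\in\Gamma]$. For a
polygon, $I$ is the Pl\"ucker ideal. Let $I_\Delta$ be the Stanley--Reisner ideal generated
by the products of two crossing curves, and let $C$ be the closure of
$\{w\colon\init_w(I)=I_\Delta\}$ in $\R^\Gamma$. Unlike \cite{BMN}, we take initial forms of
\emph{maximal} weight.

\begin{Theorem}[Section~\ref{sec:families}]\label{thm:A}
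For every unpunctured marked surface the following hold.
\begin{itemize}
\item[$(i)$] $I_\Delta$ is an initial ideal of $I$. The multicurves form a basis of
$S/\init_w(I)$ for every $w\in C$.
\item[$(ii)$] All the algebras $S/\init_w(I)$ with $w\in C$ are fibers of one flat family.
\item[$(iii)$] In a pull-back of this family, the arcs satisfy the exchange relations with
Reading's coefficients \cite{Rea}, one for each allowable curve.
\item[$(iv)$] $C\cap\trop(I)=\trop^+(I)$.
\end{itemize}
\end{Theorem}

This follows quickly from known properties of skein algebras. The real difficulty lies in the
remaining assertion of \cite[Theorem~1.3]{BMN}, the description of $C$ by generators.

\medskip\noindent{\bf The cone and geodesic currents.}
Let $\LL\subset\R^\Gamma$ be spanned by the weights that count the ends of a curve at a given
marked point. The ideal $I$ is homogeneous for these weights. Our main result is the
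following.

\begin{Theorem}[Theorems~\ref{thm:planar} and~\ref{thm:genus}]\label{thm:B}
The equality
\[
C=\LL+\{\,i(\mu,\cdot)\colon \mu\text{ a geodesic current on }\Sigma\,\}
\]
holds if and only if $\Sigma$ has genus zero. The inclusion $\supseteq$ holds in every genus.
\end{Theorem}

There is no restriction on the number of boundary components or of marked points. On a
polygon, a current is a weighted set of chords joining midpoints of sides, and we recover the
rays found in \cite{BMN}. On other surfaces one needs curves with self-intersections, which
Reading's coefficients do not see.

\begin{Corollary}[Section~\ref{sec:lam}]\label{cor:C}
The cone $C$ is the closed cone generated by $\LL$ and the intersection functions of
allowable curves if and only if $\Sigma$ is a polygon or the annulus with two marked points.
\end{Corollary}

The closest earlier result on currents is due to Mart\'inez-Granado and Thurston
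\cite[Theorem~A]{MGT}. They show that an additive function on \emph{all} multi-curves of a
closed surface comes from a current if it does not increase under smoothing. A weight in $C$
is defined on simple curves only, and such data need not extend: this is what happens in
positive genus. Functions on simple curves that come from measured laminations were
characterized by Luo \cite{Luo}, and in terms of valuations by March\'e and Simon \cite{MS}.
Theorem~\ref{thm:A}$(iv)$ is an analogue of the latter result.

In genus zero we turn a weight into a non-negative flow on a finite network. The network is a
variant of the Rauzy graphs used for currents on free groups \cite{Kap}, built from embedded
paths only. The spiraling geodesics that appear in it are familiar from McShane's identity
\cite{McS}. We do not treat punctures, and we do not determine generators of $C$ in positive
genus.

\medskip\noindent{\bf Structure of the paper.}
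Section~\ref{sec:prelim} recalls skein algebras and currents. Section~\ref{sec:families}
proves Theorem~\ref{thm:A}. Section~\ref{sec:planar} treats genus zero.
Section~\ref{sec:genus} contains the counterexample in positive genus and the proof of
Corollary~\ref{cor:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Marked surfaces and skein algebras}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary. It carries
finitely many marked points, all on the boundary and at least one on each boundary component.
We exclude discs with fewer than four marked points. The set $\Gamma$ consists of the isotopy
classes of non-contractible simple loops and of non-contractible simple arcs between marked
points, boundary arcs included. A \emph{multicurve} is a finite multiset of pairwise
non-crossing elements of $\Gamma$. Weights $w\in\R^\Gamma$ are extended additively to
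multisets. We fix a triangulation $T$, which includes the boundary arcs.

The algebra $A$ is spanned by curve diagrams. A crossing equals the sum of its two
smoothings, a contractible loop equals $-2$, and a contractible arc equals $0$. The
multicurves form a basis \cite[Lemma~4.1]{Mul}. Those that occur in the expansion of an
element are its \emph{terms}. If there are at least two marked points, inverting the boundary
arcs in $A$ gives the cluster algebra of $\Sigma$ \cite{Mul}.

Slide the ends of a multicurve $L$ clockwise into the next boundary segments, and let $n(L)$
be the vector of its minimal crossing numbers with the edges of $T$. This identifies
multicurves with the vectors in $\mathbb N^T$ that have even sum and satisfy the triangle
inequalities in each triangle. We use the standard top term rule (compare \cite{AF}):
\begin{equation}\label{eq:top}
\text{the multicurve with coordinates $n(L)+n(L')$ is a term of $LL'$.}
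\end{equation}
Indeed, exchanging two neighboring strands at an edge changes a diagram only by terms with
fewer crossings with $T$, so this multicurve has coefficient $1$.

\subsection{Geodesic currents}
Write the interior of $\Sigma$ as $\mathbb H^2/\pi$ with funnel ends, so that $\partial\Sigma$
lifts to the circle at infinity. Choose a \emph{midpoint} in each boundary segment. Lifts of
marked points and of midpoints keep these names. For points $s,t$ on the circle, $(s,t)$
denotes the geodesic joining them and $[s,t]$ the clockwise interval. We also write $(s,t)$ for
the image of this geodesic in $\Sigma$. The attracting and repelling fixed points of $h\in\pi$
are $h^+$ and $h^-$.

Let $E$ be the union of the limit set and the midpoints. A \emph{current} \cite{Bon} is a
$\pi$-invariant Radon measure on the unoriented geodesics with ends in $E$. A
\emph{transversal} is the orbit of a geodesic joining two midpoints. It need not be simple.
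Transversals and loops define currents.

The number $i(\mu,\gamma)$ is the mass of the geodesics crossing a lift of an arc $\gamma$, or
one period of a lift of a loop $\gamma$. For an arc this set of geodesics is compact and open,
so $i(\mu,\gamma)$ is finite and continuous in $\mu$. Every geodesic with ends in $E$ crosses a
lift of an edge of $T$. Hence a sequence of currents whose intersection with $T$ is bounded has
a convergent subsequence. Since geodesics minimize crossings, smoothing a union of geodesics
does not increase its intersection number with $\mu$.

The \emph{mixed difference} of a function $f$ of two variables is
$f(s,t)+f(s',t')-f(s,t')-f(s',t)$. Let $\chi$ be the indicator function of one side of a
geodesic. That geodesic crosses $(s,t)$ exactly $\chi(s)+\chi(t)-2\chi(s)\chi(t)$ times. This
gives the following rule, for disjoint intervals $[s,s']$ and $[t,t']$:
\begin{equation}\label{eq:mixed}
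\parbox{0.82\textwidth}{a geodesic contributes $\pm2$ to the mixed difference of crossing
numbers if it joins $[s,s']$ to $[t,t']$, and $0$ otherwise.}
\end{equation}

\section{Families of Gr\"obner degenerations}\label{sec:families}

For crossing $\alpha,\beta\in\Gamma$ write $\alpha\beta=\sum_Lc_LL$ and put
$R_{\alpha\beta}=p_\alpha p_\beta-\sum_Lc_Lp^L\in I$.

\begin{Proposition}\label{prop:cone}
A weight $w$ lies in $C$ if and only if
\begin{equation}\label{eq:C}
w(L)\le w(\alpha)+w(\beta)\quad\text{for all crossing $\alpha,\beta$ and all terms $L$ of
$\alpha\beta$.}
\end{equation}
In this case the terms of any product of curves weigh at most as much as the product, the
forms $\init_w(R_{\alpha\beta})$ generate $\init_w(I)$, and the multicurves are a basis of
$S/\init_w(I)$.
\end{Proposition}

\begin{proof}
Let $\ell$ be geodesic length in a hyperbolic metric on $\Sigma$ with strictly convex boundary.
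Smoothing creates corners, so $\ell$ satisfies \eqref{eq:C} strictly. Only finitely many
monomials have length below a given bound. Hence rewriting with the $R_{\alpha\beta}$
terminates, and it ends in the expansion in multicurves.

Suppose that $w$ satisfies \eqref{eq:C}. Then rewriting never raises the weight. So each
$f\in I$ is a sum of multiples of the $R_{\alpha\beta}$ whose weights do not exceed that of
$f$, and $\init_w(f)$ lies in the ideal of the $\init_w(R_{\alpha\beta})$. These forms contain
$p_\alpha p_\beta$, so the multicurves span $S/\init_w(I)$. If $\init_w(f)$ were a non-zero
combination of multicurves, rewriting the lower terms of $f$ would give a linear relation
between multicurves in $A$. Thus they are a basis.

Applying this to $w+\epsilon\ell$ gives $\init_{w+\epsilon\ell}(I)=I_\Delta$ for $\epsilon>0$,
so $w\in C$. Conversely, $\init_w(I)=I_\Delta$ forces
$\init_w(R_{\alpha\beta})=p_\alpha p_\beta$, and \eqref{eq:C} is a closed condition.
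\end{proof}

In particular $i(\mu,\cdot)\in C$ for every current $\mu$. If the marked points $a,b,c,d$ span,
in this cyclic order, a quadrilateral whose interior embeds in $\Sigma$, the exchange relation
gives
\begin{equation}\label{eq:quad}
w(a,c)+w(b,d)\ge w(b,c)+w(a,d)\qquad\text{for } w\in C.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part $(i)$ is contained in Proposition~\ref{prop:cone}.

$(ii)$ Let $\Xi\subset\bigoplus_\Gamma\mathbb Z$ be the monoid generated by the vectors
$\alpha+\beta-L$ from \eqref{eq:C}. Let $\tilde A$ be the $\CC[\Xi]$-span of the elements
$t^LL$ in $A[t_\gamma^{\pm1}\colon\gamma\in\Gamma]$. It is a free module. By rewriting, it is an
algebra with generators $p_\gamma=t_\gamma\gamma$ and defining relations
\[
p_\alpha p_\beta=\sum_Lc_L\,t^{\alpha+\beta-L}p^L .
\]
A weight $w\in C$ defines a point of $\Spec\CC[\Xi]$: send $t^\xi$ to $1$ if $w(\xi)=0$ and to
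$0$ otherwise. By Proposition~\ref{prop:cone} the fiber over this point is $S/\init_w(I)$.

$(iii)$ The set $\Lambda$ of \emph{allowable curves} consists of the simple loops and the
simple transversals that do not cut off a single marked point. Smoothing preserves intersection
numbers modulo $2$. So $\xi\mapsto(\frac12i(\lambda,\xi))_\lambda$ maps $\Xi$ to
$\mathbb N^\Lambda$, and we pull $\tilde A$ back along this map. In an exchange relation, the two
exponents of $t_\lambda$ count the segments of $\lambda$ joining the two pairs of opposite
sides of the quadrilateral. These are the positive and negative parts of the shear coordinate
of $\lambda$, as in \cite{FT}. This is the coefficient system of \cite{Rea}. For a polygon it
gives the universal coefficients used in \cite{BMN}.

$(iv)$ Recall that $w\in\trop(I)$ if $\init_w(I)$ contains no monomial, and $w\in\trop^+(I)$ if
it contains no non-zero polynomial with non-negative coefficients. We use two facts from
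\cite[Section~12]{FG06} and \cite{FG07}. First, each $\gamma$ satisfies a relation
$M_\gamma p_\gamma=F_\gamma$, where $M_\gamma$ is a monomial and $F_\gamma$ is a polynomial with
positive coefficients in the variables of $T$. Second, let $w^u(\gamma)$ be the degree of
$F_\gamma/M_\gamma$ with respect to $u\in\R^T$. If $u$ is rational, then $w^u$ is the
intersection function of a rational lamination, up to $\LL$. Hence $w^u\in C$ for all $u$.

The ideal $\init_{w^u}(I)$ vanishes on the initial forms of the $F_\gamma/M_\gamma$. These have
positive coefficients, so $w^u\in\trop^+(I)$. Conversely, if $w\in\trop^+(I)$, then
$M_\gamma p_\gamma$ and $F_\gamma$ have equal weight. The same holds for $w\in C\cap\trop(I)$:
the first weight is at least the second by Proposition~\ref{prop:cone}, and a strict inequality
would put a monomial in $\init_w(I)$. In both cases $w=w^u$ for $u=w|_T$.
\end{proof}

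\section{The Gr\"obner cone of a planar surface}\label{sec:planar}

Throughout this section $\Sigma$ has genus zero and $w\in C$ is fixed. Every simple loop
separates $\Sigma$, and both sides contain marked points.

\subsection{Twisting along a loop}
Let the axis of a primitive $h\in\pi$ cover a simple loop $z$, and let $o$ be a point of the
axis. A \emph{tail} of $h$ is a marked point reached from $o$ by lifting a simple arc that meets
$z$ only at its initial point. The tails on the two sides form $h$-invariant sets $K_1$ and
$K_2$. We order each side from $h^-$ to $h^+$.

Two tails on one side are \emph{adjacent} if their arcs from $o$ can be chosen with disjoint
interiors. Any two tails on one side are joined by a chain of adjacent ones. This is the usual
surgery: follow one arc until it first meets the other, then follow the other to its end. If
$a<a'$ are adjacent, then $a'\le ha$, and $a'$ is adjacent to $ha$.

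\begin{Lemma}\label{lem:twist}
There are functions $\varphi_h,\varphi_{h^{-1}}$ on $K_1\cup K_2$ with the following
properties, which also hold with $h$ and $h^{-1}$ interchanged.
\begin{itemize}
\item[$(a)$] $\varphi_h(ha)=\varphi_h(a)-w(z)$.
\item[$(b)$] If $a,b$ are on opposite sides, then $w(a,h^Nb)-\varphi_{h^{-1}}(h^Nb)$ decreases
to $\varphi_h(a)$ as $N\to\infty$.
\item[$(c)$] If $a<a'$ are adjacent, then $\varphi_h(a)+\varphi_{h^{-1}}(a')\ge w(a,a')$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $a,b$ be tails on opposite sides. The arcs $\alpha_j=(a,h^jb)$, $\beta=(a,ha)$ and
$\beta'=(b,hb)$ are simple, and
\[
z\alpha_j=\alpha_{j-1}+\alpha_{j+1},\qquad \alpha_{j-1}\alpha_{j+1}=\alpha_j^2+\beta\beta'.
\]
Hence $j\mapsto w(\alpha_j)$ is convex, with increments of absolute value at most $w(z)$. By
induction, $\alpha_{-N-1}\alpha_{N+1}-\alpha_{-N}\alpha_N=\beta\beta'U(z)$ with $U$ monic of
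degree $2N$. So $\beta\beta'z^{2N}$ is a term of one of the two products, and convexity gives
\[
w(\alpha_{N+1})+w(\alpha_{-N-1})\ge 2Nw(z)+w(\beta)+w(\beta').
\]
Therefore the decreasing limit $\Psi(a,b)=\lim_N\big(w(a,h^Nb)-Nw(z)\big)$ is finite, and
\begin{equation}\label{eq:kron}
\Psi(a,hb)+\Psi(b,ha)\ge w(a,ha)+w(b,hb).
\end{equation}

Let $a<a'$ and $b<b'$ be adjacent pairs on opposite sides. By \eqref{eq:quad}, the mixed
differences of $\Psi$ on $\{a,a'\}\times\{b,b'\}$ and on $\{a,a'\}\times\{b',hb\}$ have the same
sign. Their sum is zero, because $\Psi(\cdot,hb)=\Psi(\cdot,b)+w(z)$. So both vanish. Chains of
adjacent tails now show that $\Psi(a,b)=\varphi_h(a)+\varphi_{h^{-1}}(b)$ for suitable
functions, on $K_1\times K_2$ and on $K_2\times K_1$. This gives $(a)$ and $(b)$.

Put $F(a)=\varphi_h(a)+\varphi_{h^{-1}}(ha)-w(a,ha)$. By \eqref{eq:kron},
$\inf_{K_1}F+\inf_{K_2}F\ge0$. We are free to add a constant to $\varphi_h|_{K_1}$ and subtract
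it from $\varphi_{h^{-1}}|_{K_2}$, so we may assume $F\ge0$. This is $(c)$ for $a'=ha$.
Otherwise $h^{-N}b,a,a',ha$ span an embedded quadrilateral. In the limit \eqref{eq:quad} reads
$\varphi_{h^{-1}}(a')+w(a,ha)\ge w(a,a')+\varphi_{h^{-1}}(ha)$. Adding $F(a)\ge0$ gives $(c)$.
\end{proof}

Fix a base point on each simple loop, away from all transversals, and a lift of it on each
axis. Choose the functions $\varphi$ for one axis over each loop. Transport them to the other
axes by the deck transformations that match the chosen lifts.

\subsection{Boxes and their masses}
A \emph{vertex} is a marked point, or a point $v=g^+$ where $g$ represents a simple loop $z_v$.
Two distinct vertices $u,v$ are \emph{admissible} if $(u,v)$ is simple in $\Sigma$ and its ends
do not spiral onto one loop from the same side. Lifts of simple loops count as admissible.

Beyond each spiraling end lies the \emph{far side} of its loop, and the two far sides are
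disjoint. For an axis, we assign the two sides of the loop to the two ends in either way. If
$v=g^+$, choose a tail $b$ on the far side and put $v_N=g^Nb$ and
$c(v_N)=\varphi_{g^{-1}}(v_N)$. If $v$ is marked, put $v_N=v$ and $c(v_N)=0$. We call the $v_N$
\emph{approximants}. The arcs $(u_M,v_N)$ are simple and cross each of the loops $z_u,z_v$ once.
Define
\[
W(u,v)=\lim_{M,N\to\infty}\big(w(u_M,v_N)-c(u_M)-c(v_N)\big),
\]
and put $W(v,v)=0$ for marked $v$. Terms involving $z_v$ are omitted when $v$ is marked.

\begin{Lemma}\label{lem:W}
The limit is finite and independent of the tails. It vanishes on axes. Moreover,
\begin{equation}\label{eq:cocycle}
W(ku,kv)=W(u,v)-\nu(k,u)w(z_u)-\nu(k,v)w(z_v)\qquad(k\in\pi),
\end{equation}
where $\nu(k,v)$ is the number of periods, counted towards $kv$, from the base point on the axis
of $kv$ to the image of the base point on the axis of $v$.
\end{Lemma}

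\begin{proof}
The expression decreases in $M$ and in $N$ by Lemma~\ref{lem:twist}$(b)$. Let $\partial$ be the
product of all boundary arcs, so that $n(\partial)=(2,\dots,2)$. The difference
$n(z_u^Mz_v^N)-n((u_M,v_N))$ is bounded. So for a fixed large $j$, the vector
$n(z_u^Mz_v^N\partial^j)-n((u_M,v_N))$ belongs to one of finitely many multicurves. By
\eqref{eq:top}, $w(u_M,v_N)-Mw(z_u)-Nw(z_v)$ is bounded below, and the limit is finite.

By monotonicity it equals both iterated limits. For $v=g^+$ we obtain
$W(u,v)=\lim_M(\varphi_g(u_M)-c(u_M))$. This does not depend on the tail at $v$, and it is zero
if $u=g^-$. Formula \eqref{eq:cocycle} follows from Lemma~\ref{lem:twist}$(a)$.
\end{proof}

\begin{Definition}
A \emph{box} is a set $B=[a,b]\times[c,d]$ of oriented geodesics, where $a\ne b$ and $c\neq d$
are vertices and $a,b,c,d$ are in clockwise order. Each of its four corners must be admissible
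or \emph{degenerate}, that is, of the form $(v,v)$ with $v$ marked. Its \emph{mass} is
\[
m(B)=\tfrac12\big(W(a,c)+W(b,d)-W(b,c)-W(a,d)\big).
\]
For a transversal $x$, let $m_x(B)$ be the number of oriented lifts of $x$ in $B$.
\end{Definition}

The mass is additive, and it is $\pi$-invariant by \eqref{eq:cocycle}. The number $m_x(B)$ is
finite, since all lifts in $B$ cross one geodesic between marked points. For a simple arc
$\alpha=(a,c)$, the box $B_\alpha=[a,c]\times[c,a]$ has $m(B_\alpha)=w(\alpha)$ and
$m_x(B_\alpha)=i(x,\alpha)$.

\begin{Lemma}\label{lem:transfer}
If a finite sum $\sum r_Bm_x(B)$ vanishes for all transversals $x$, then $\sum r_Bm(B)=0$.
\end{Lemma}

\begin{proof}
Each corner is a geodesic whose ends leave through a funnel or spiral onto a loop. So the
translates of the finitely many corners accumulate only at axes and at the diagonal. Let
$(u,v)$ be a corner that is neither degenerate nor an axis. Choose midpoints $s,s'$ around $u$
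and $t,t'$ around $v$ such that $[s,s']\times[t,t']$ contains no other translate of a corner, in
either orientation. The mixed difference of $\sum r_Bm_{(s,t)}(B)$ is the total signed
coefficient of the orbit of $(u,v)$ among the corners. (A pair of equal midpoints counts as
zero.) Hence this coefficient vanishes. By Lemma~\ref{lem:W},
\[
\sum r_Bm(B)=\sum_z\nu_zw(z)
\]
for finitely many numbers $\nu_z$ that do not depend on $w$.

We repeat this computation for a transversal $x$. Approximate $v=g^+$ by the points $g^No$, where
$o$ is the base point on its axis. Define $W_x(u,v)$ as the limit of the number of lifts of $x$
separating the two approximating points, minus $Mi(x,z_u)+Ni(x,z_v)$. By the triangle inequality
this quantity is decreasing and bounded below. The function $W_x$ vanishes on axes and satisfies
\eqref{eq:cocycle} with $i(x,\cdot)$ in place of $w$. Half its alternating sum over the corners
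of $B$ counts the lifts separating $\{b,c\}$ from $\{a,d\}$, so it equals $m_x(B)$. Therefore
$\sum_z\nu_zi(x,z)=0$ for all $x$. Applying \eqref{eq:mixed} to small intervals around the ends
of a lift of $z$ gives $\nu_z=0$.
\end{proof}

\subsection{The box of an embedded path}
In each triangle of $T$, join an interior point, the \emph{center}, to the three vertices by
\emph{prongs}. The prongs cut $\Sigma$ into one piece for each edge $e$. Foliate this piece by
arcs parallel to $e$ with the same endpoints, the \emph{leaves}, and give it transverse width
$1$. The leaf space of the universal cover is the tree dual to $T$, on which $\pi$ acts freely.

A \emph{worm} is an oriented embedded path $\rho$ that is transverse to the leaves and avoids
the centers, taken up to isotopy along the leaves. Its length is its transverse measure. It runs
from its \emph{back} $P$ to its \emph{front} $Q$. A lift $\tilde\rho$ maps injectively to the
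tree. The worm is \emph{general} if its ends are on different leaves and not on prongs.

Look outwards from an end of a general worm, and walk left or right along the leaf until you
meet a marked point or $\rho$. The four segments obtained in this way are the \emph{ties}. After
lifting, each tie determines a vertex.
\begin{itemize}
\item If the tie ends at a marked point, that point is the vertex. The \emph{region} of the tie
is its own interior.
\item If the tie ends on $g\tilde\rho$, the vertex is $g^+$. In $\Sigma$ the tie and a part of
$\rho$ form a simple loop representing $g$. The rest of $\rho$ is connected and contains the
other end, so it lies on one side of this loop, the \emph{near side}. The \emph{region} of the
tie is the other open side.
\end{itemize}
We write $p_L,p_R$ for the vertices at the back and $q_L,q_R$ for those at the front.

Two ties are \emph{independent} if the interior of each lies on the near side of the loop of the
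other, whenever that loop exists. Independent ties have disjoint regions. Indeed, the region of
the first is connected and misses the second loop, and its closure contains the first tie. So it
lies on the near side of the second loop.

\begin{Lemma}\label{lem:worm}
For a general worm, $B(\rho)=[p_L,p_R]\times[q_L,q_R]$ is a box. If it has no degenerate corner,
then $m(B(\rho))\ge0$.
\end{Lemma}

\begin{proof}
Two ties cannot have the same vertex $g^+$. Otherwise $g\tilde\rho$ would meet one leaf twice,
or it would meet both end leaves of $\tilde\rho$. In the second case $g$ would preserve a
segment of the tree. The two marked ends of a lifted leaf are also distinct. Thus $p_L\neq p_R$
and $q_L\neq q_R$.

A back tie starts on the near side of each front loop and cannot cross it, and vice versa. So
back and front ties are independent. Hence each corner is degenerate or admissible, and the far
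sides are the regions. We represent approximants by simple arcs from $P$ or $Q$ that run in the
regions.

We claim that approximants of $q_L$ and $q_R$ can be joined by a sequence of such arcs from $Q$,
each disjoint from the previous one and to its right. If the front ties are independent, the two
approximants themselves form such a sequence. Otherwise one tie, say the left one, lies in the
region $U$ of the other. Then its loop, if it has one, lies in the closure of $U$, and its
region lies in $U$. So an approximant $b$ of $q_L$ can serve as the tail for $q_R=g^+$. The arcs
in $U$ leading to $b,gb,\dots,g^Nb$ form the required sequence. The same argument applies at the
back.

Take two consecutive arcs from each of the two sequences and thicken their union with $\rho$.
The result is an embedded quadrilateral. This shows that the approximants, and hence the
vertices, are in clockwise order. If no corner is degenerate, the inequalities \eqref{eq:quad}
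for these quadrilaterals add up to the inequality \eqref{eq:quad} for the four approximants. The
corrections $c$ cancel. Let the exponents tend to infinity, treating last those approximants
that served as tails. By Lemma~\ref{lem:W} we obtain $m(B(\rho))\ge0$.
\end{proof}

A \emph{hairpin} is a worm whose ends lie next to each other on one leaf and point outwards in
the same direction. We assume that $P$ is to the right of $Q$; the other case is the mirror
image. Joining the ends gives a simple loop. Let $h$ be the element that moves the back of
$\tilde\rho$ next to its front. Define $p_L,p_R,q_L,q_R$ as before, but let each tie pass through
the other end. Pulling $Q$, respectively $P$, slightly inwards gives a general worm with box
\[
H^{\rm in}=[p_L,p_R]\times[q_L,h^+],\qquad\text{respectively}\qquad
H^{\rm out}=[h^-,p_R]\times[q_L,q_R].
\]
We also put $S^{\rm in}=[h^-,p_L]\times[q_L,h^+]$ and $S^{\rm out}=[h^-,p_R]\times[q_R,h^+]$.

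\begin{Lemma}\label{lem:hairpin}
The sets $S^{\rm in}$ and $S^{\rm out}$ are boxes, $m(S^{\rm in})\ge0$, and
\begin{equation}\label{eq:room}
S^{\rm in}\cup H^{\rm in}=[h^-,p_R]\times[q_L,h^+]=H^{\rm out}\cup S^{\rm out}.
\end{equation}
Both unions have disjoint interiors, and
$m(S^{\rm in})+m(H^{\rm in})=m(H^{\rm out})+m(S^{\rm out})$.
\end{Lemma}

\begin{proof}
The ties lie on the left of the joined loop. So $p_L,p_R,q_L,q_R$ lie in $[h^-,h^+]$, in this
order by Lemma~\ref{lem:worm}. We have $p_L\ne h^-$ and $q_R\neq h^+$, because different points
of one lifted leaf lie on different translates of $\tilde\rho$. Each corner of $S^{\rm in}$ and
$S^{\rm out}$ is the axis of $h$ or a corner of $H^{\rm in}$ or $H^{\rm out}$. This proves
everything except the inequality.

Pull $Q$ slightly inwards. Its right tie then ends close to $P$, which is on the near side of the
loop of its left tie. The short piece of $\rho$ ending in $P$ lies ahead of the leaf of $Q$, so
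the left tie is on the near side of the loop of the right tie. Thus the front ties are
independent, and the regions of $p_L$, $q_L$ and $h^+$ are pairwise disjoint.

Join approximants $p$ of $p_L$ and $q$ of $q_L$ through $\rho$. This gives an embedded arc that
avoids the far side of $h$. Cutting it at a point of the loop shows that $p<q$ are adjacent tails
of $h$. By Lemma~\ref{lem:twist}$(c)$,
\[
2m(S^{\rm in})=\lim\big(\varphi_h(p)+\varphi_{h^{-1}}(q)-w(p,q)\big)\ge0.\qedhere
\]
\end{proof}

\subsection{A finite network}
Fix $r\in\mathbb N+\frac12$ with $r>1$. Consider the worms of length $r$, together with the
shorter worms that have an end on $\partial\Sigma$. We let them crawl forwards. A worm grows out
of the boundary until it has length $r$, and then moves at constant length. As soon as its front
reaches the boundary, it shrinks to a point.

Since $r$ is not an integer, the two ends never cross prongs at the same time. They also never
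lie on one leaf pointing in opposite directions. The ties vary by isotopy, so that the box stays
constant, except at the following events.
\begin{itemize}
\item \emph{Splits.} Let $Q$ approach a pair of prongs. If the center is not in the span of the
two front ties, the prong to be crossed is forced and the box does not change. Otherwise $Q$ can
pass on either side of the center. The third prong then gives the right tie of the left
continuation and the left tie of the right continuation, and these have the same vertex $q$. So
the box is cut into $[p_L,p_R]\times[q_L,q]$ and $[p_L,p_R]\times[q,q_R]$.
\item \emph{Merges.} These are the same events at the back, with time reversed.
\item \emph{Hairpins.} The ends pass each other on a leaf with no strand between them. The box
changes from $H^{\rm in}$ to $H^{\rm out}$. This includes worms with both ends on one boundary
segment.
\end{itemize}

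\begin{Lemma}\label{lem:match}
The hairpins that occur can be arranged in cycles such that $S^{\rm out}$ of each hairpin equals
$S^{\rm in}$ of the next, up to the action of $\pi$.
\end{Lemma}

\begin{proof}
Join the ends of a hairpin to obtain an oriented simple loop with a base point. Its two outer
ties are arcs leaving the base point on the left side of the loop. We call them the \emph{left}
and \emph{right chord}. Up to $\pi$, the box $S^{\rm in}$ depends only on the isotopy class of
the based loop with its left chord. The box $S^{\rm out}$ is obtained by the same rule from the
right chord.

Retract both ends together. They remain neighbors until they separate at a center. There the
joined loop can be pushed across the center to become a loop $z$ transverse to the leaves. It
crosses a prong at a point from which the center is visible on the left. Call such a point of $z$
a \emph{root}.

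Conversely, start at a root of $z$ and advance both ends together until the length is $r$ or the
boundary is reached. The pair has one or two continuations at each center, exactly as in a split.
So the hairpins that retract to $z$ are the tips of a finite planar forest, whose roots are
cyclically ordered along $z$. At a branching, the outer chords are unchanged, and the right chord
of the left child is isotopic to the left chord of the right child.

Finally, move a base point along $z$, taking as its chord the leaf segment on its left. This
chord varies by isotopy, except at the roots. There it jumps from the left chord of the root to
the right chord. The cyclic order of the tips therefore has the required property.
\end{proof}

Let $\mathcal N_r$ be the following finite directed graph. Its nodes are the events, together
with a source and a sink for each boundary segment. Its edges are the stretches of motion between
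events, and one further edge from each hairpin to the next in its cycle. Each edge $e$ carries a
box $B_e$ up to $\pi$; on the further edges this is $S^{\rm out}$. A periodic motion without
events cannot occur. Its box would be invariant under an infinite subgroup of $\pi$, whereas
$m_x(B)$ is always finite.

At each event the incoming boxes and the outgoing boxes partition the same rectangle, which we
call the \emph{room} of the node. By additivity and Lemma~\ref{lem:hairpin}, the numbers
$m(B_e)$ form a flow. Lifting worms to the universal cover gives a lifted network with the same
properties.

\begin{Lemma}\label{lem:code}
Oriented transversals correspond bijectively to paths in $\mathcal N_r$ from a source to a sink.
The path of $x$ uses $e$ as many times as $x$ has lifts in $B_e$. Every edge lies on such a path.
\end{Lemma}

\begin{proof}
Let $(s,t)$ join two midpoints. It lies in finitely many lifted boxes. If it lies in a room, then
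it lies in exactly one incoming and one outgoing box. Along a path the first factors of the boxes
grow and the second factors shrink, and at each node one of them changes. So the lifted network
has no cycles, and the edges containing $(s,t)$ form disjoint paths from sources to sinks.

The source boxes are the sets $[a,b]\times[b,a]$, where $[a,b]$ is a lifted boundary segment.
Exactly one of them contains $(s,t)$, so there is exactly one path. Conversely, by monotonicity,
every box on a path from the segment of $s$ to the segment of $t$ contains $(s,t)$. The last
claim holds because every box contains a pair of midpoints.
\end{proof}

\begin{Lemma}\label{lem:linear}
Let $\alpha$ be a simple arc. For large $r$ there are real numbers $r_e$ such that $i(x,\alpha)$
is the sum of the $r_e$ along the path of $x$, for every oriented transversal $x$.
\end{Lemma}

\begin{proof}
Let $(a,c)$ be an oriented lift of $\alpha$. Move both of its ends clockwise to the next
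midpoints. The resulting transversal $y$ is simple, so it is represented by a worm. Take $r$
larger than the length of this worm.

If $(a,c)$ were in the interior of a room, then $y$ would lie in that room. But the path of $y$
consists of the initial and the final segments of its own worm. At the splits and merges on this
path, one factor of the room is a boundary segment, which has no marked point in its interior. If
there is a hairpin on the path, then $(a,c)=(p_L,q_L)$, and this point is on the boundary of the
room in both mirror cases. So no room has a lift of $\alpha$ in its interior.

Regard $f(x)=i(x,\alpha)$ as a function on paths. Suppose that two paths meet at a node, and
exchange their continuations. By \eqref{eq:mixed} the sum of the two values of $f$ does not
change. For each node $v$ choose a path $A_v$ from a source to $v$ and a path $Z_v$ from $v$ to a
sink. For $e\colon v\to v'$ put $r_e=f(A_veZ_{v'})-f(A_vZ_v)$, omitting the second term if $v$ is
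a source. By the exchange property, $A_v$ can be replaced here by any path from a source to $v$.
Hence the sum along a path telescopes to the value of $f$.
\end{proof}

\begin{Theorem}\label{thm:planar}
If $\Sigma$ has genus zero, then every $w\in C$ lies in $\LL+i(\mu,\cdot)$ for some current
$\mu$.
\end{Theorem}

\begin{proof}
If $B(\rho)$ has a degenerate corner, both end leaves of $\tilde\rho$ contain the same marked
point. This bounds the length of $\rho$. So up to $\pi$ there are finitely many such boxes,
independently of $r$. Add to $w$ a constant $\kappa$ times the number of ends, and add $\kappa$
to all the functions $\varphi$. This raises the mass of a box by $\kappa$ for each degenerate
corner. By Lemmas~\ref{lem:worm} and~\ref{lem:hairpin} we may therefore assume that the flow
$m(B_e)$ is non-negative for every $r$.

Fix a finite set of simple arcs containing $T$, and take $r$ so large that
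Lemma~\ref{lem:linear} applies to each arc $\alpha$ in it. Adding the two orientations of $x$
gives $2m_x(B_\alpha)=\sum_er_em_x(B_e)$. By Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:flow}
2w(\alpha)=\sum_er_e\,m(B_e).
\end{equation}
A non-negative flow is a non-negative combination of cycles and of paths from sources to sinks.
By Lemma~\ref{lem:code} each cycle meets such a path. Inserting the cycle $j$ times into that
path and dividing by $j$ approximates the cycle. So the flow is a limit of non-negative
combinations of paths. By \eqref{eq:flow}, non-negative combinations of transversals approximate
$w$ arbitrarily well on our finite set.

Now exhaust the set of all arcs. The approximating currents have bounded intersection with $T$,
so a subsequence converges to a current $\mu$. It satisfies $i(\mu,\alpha)=w(\alpha)$ for all
simple arcs. By Lemma~\ref{lem:twist}, every weight in $C$ satisfies
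$w(z)=\lim_Nw(a,h^Nb)/N$. Hence $w$ and $i(\mu,\cdot)$ also agree on loops.
\end{proof}

\section{Positive genus and universal coefficients}\label{sec:genus}

Now let $\Sigma$ be arbitrary. Let $h$ represent a simple loop $z$. Tails are defined as before,
but the arcs of two tails on opposite sides may now cross. For a tail $k$, let $k_-<k<k_+$ be the
neighboring midpoints, and put
\[
\beta_k=(k,hk),\qquad x_k=(k_+,hk_-),\qquad y_k=(k_+,h^2k_-).
\]
The transversal $x_k$ is obtained by moving the ends of $\beta_k$ apart. It is simple and
disjoint from $z$; we read it as zero if its ends coincide. Let $\delta_k\in\R^\Gamma$ be the
indicator function of $\beta_k$.

\begin{Lemma}\label{lem:y}
On $\Gamma$ we have $i(y_k,\cdot)=i(x_k,\cdot)+i(z,\cdot)+2\delta_k$.
\end{Lemma}

\begin{proof}
Group the lifts of $\gamma\in\Gamma$ into $\langle h\rangle$-orbits. For one lift in each orbit,
count the $\langle h\rangle$-translates of $x_k$ and of $y_k$ that cross it. If the lift has no
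end strictly on the side of $k$, both counts are zero. If it has one end there, it crosses the
axis, and the count for $y_k$ is larger by one.

If it has two ends $a<c$ there, then $c\le ha$, because $\gamma$ is simple. Each count is the
number of ends of translates between $a$ and $c$, minus twice the number of translates lying
entirely between $a$ and $c$. The first number is the same for $x_k$ and $y_k$. No translate of
$y_k$ fits between $a$ and $c$. A translate of $x_k$ fits only if $(a,c)$ is a translate of
$(k,hk)$.
\end{proof}

For tails $a,b$ on opposite sides and a function $w$ on curves, put
\[
E_N(a,b;w)=w(a,h^{N+1}b)+w(b,h^{N+1}a)-2Nw(z)-w(\beta_a)-w(\beta_b).
\]
If the arcs of $a$ and $b$ are disjoint, this is a linear form on $\R^\Gamma$ that vanishes on
$\LL$. For $w=i(\mu,\cdot)$ it is defined for all $a,b$, and we write $E_N(a,b;\mu)$. It has the
following properties.
\begin{itemize}
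\item[(E1)] $E_N(a,b;\mu)\ge0$. Indeed, in the annulus $\mathbb H^2/\langle h\rangle$ the first
two arcs smooth to $\beta_a$, $\beta_b$ and $2N$ copies of the core.
\item[(E2)] The mixed differences of $E_N(a,b;\mu)$ in $(a,b)$ tend to $0$ as $N\to\infty$. By
\eqref{eq:mixed} they are bounded by twice the masses of two rectangles such as
$[a,a']\times h^{N+1}[b,b']$. These stay in a compact set, and each geodesic lies in only
finitely many of them.
\item[(E3)] $E_N(a,b;z)=2$. The $\langle h\rangle$-orbit of a lift of a simple curve or simple
transversal with both ends strictly on one side contributes $0$. Indeed, on the side of $a$ the
contribution is twice the number of translates that enclose both $a$ and $ha$, and such a
translate would cross its image under $h$.
\end{itemize}

\subsection{A weight that does not come from a current}

\begin{Theorem}\label{thm:genus}
If $\Sigma$ has positive genus, then $C$ contains an integral weight that does not lie in
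$\LL+i(\mu,\cdot)$ for any current $\mu$.
\end{Theorem}

\begin{proof}
Let $z$ be non-separating. Choose tails $a_0,b_0$ on opposite sides whose arcs are disjoint and
end at the same marked point. Let $D$ be the Dehn twist about that boundary component, in the
direction for which $Da_0$ is still disjoint from $b_0$. Put $a_j=D^ja_0$ and $b_j=D^jb_0$. Then
$a_j$ is disjoint from $b_j$ and from $b_{j-1}$.

The arcs $\beta_{a_0}$ and $\beta_{b_0}$ end on this boundary component and are not homotopic
into it. So for large $n$ the arcs $\beta_{a_0}$ and $\beta_{b_n}=D^n\beta_{b_0}$ cross. Put
$a=a_0$, $b=b_n$ and
\[
\mu_0=x_a+x_b+z,\qquad w=i(\mu_0,\cdot)+2\delta_a+2\delta_b .
\]
No multicurve contains both $\beta_a$ and $\beta_b$. By Lemma~\ref{lem:y}, every multicurve $L$
satisfies
\[
w(L)=\max\{\,i(y_a+x_b,L),\ i(x_a+y_b,L)\,\}.
\]
Both functions on the right satisfy \eqref{eq:C}, hence so does $w$. Thus $w\in C$.

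Consider the linear form on $\R^\Gamma$ given by
\[
\Phi_N=\sum_{j=0}^nE_N(a_j,b_j;\cdot)-\sum_{j=1}^nE_N(a_j,b_{j-1};\cdot).
\]
It vanishes on $\LL$. By (E2), $\Phi_N(i(\mu,\cdot))-E_N(a,b;\mu)\to0$ for every current $\mu$.
So $\liminf_N\Phi_N(i(\mu,\cdot))\ge0$ by (E1), and $\Phi_N(i(\mu_0,\cdot))\to2$ by (E3). The only
arcs in $\Phi_N$ that do not cross $z$ are $\beta_a$ and $\beta_b$, each with coefficient $-1$.
Hence $\Phi_N(w)\to-2$, and $w$ does not come from a current.
\end{proof}

\subsection{The cone generated by laminations}\label{sec:lam}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $C'\subseteq C$ be the closed cone generated by $\LL$ and the allowable curves. A simple
transversal that is not allowable gives a weight in $\LL$. In a polygon all transversals are
simple, so $C'=C$ by Theorem~\ref{thm:planar}.

In the annulus with two marked points, a Radon measure gives no mass to spiraling geodesics. So
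every current is a countable combination of the core $z$ and of transversals. A non-simple
transversal has the form $(s,h^js)$ with $j\ge2$. On $\Gamma$ it has the same intersection
numbers as $(s,hs)+(j-1)z$. Again $C'=C$ by Theorem~\ref{thm:planar}.

On any other surface there is a loop $z$ with two tails $k,k'$ on one side, in different
$\langle h\rangle$-orbits, and a tail $b$ on the other side that is disjoint from both. In genus
zero, take a loop with two marked points on one side. In positive genus, take $a_0,a_1,b_0$ from
the last proof. The arcs $\beta_k$ and $\beta_{k'}$ are different, since $\langle h\rangle$ is its
own normalizer in $\pi$. Put
\[
\Theta=E_0(k,b;\cdot)-E_0(k',b;\cdot).
\]
Let $\lambda$ be a simple loop or simple transversal. By (E3), only the $i(\lambda,z)$ orbits of
lifts that cross the axis contribute to $\Theta(i(\lambda,\cdot))$. Each contribution is bounded in
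terms of the number of periods between $k$ and $k'$. Hence there is a constant $\kappa$ with
$|\Theta(w)|\le\kappa\,w(z)$ for all $w\in C'$. By Lemma~\ref{lem:y}, the weight
$w=i(y_k,\cdot)\in C$ has $w(z)=0$ and $\Theta(w)=-2$. So $C'\neq C$.
\end{proof}

\end{document}
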